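\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extremal Banach-Mazur distance in dimension three]{Extremal Banach-Mazur distance from a symmetric convex body in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tetrahedron is the only convex body in $\R^3$ at Banach-Mazur distance $3$ from a symmetric convex body. In every dimension $n$, we show that for an open and dense set of convex bodies $L$, only the simplex is at Gr\"unbaum distance $n$ from $L$.
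\end{abstract}

\maketitle

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\R^n$ that has interior points. It is \emph{symmetric} if some translate $L$ of it satisfies $L=-L$. The linear part of an affine map or function $A$ is denoted by $A'$, and $\det A$, $\tr A$ stand for $\det A'$, $\tr A'$. The \emph{Banach-Mazur distance} and the \emph{Gr\"unbaum distance} of convex bodies $K,L\subset\R^n$ are
$$d(K,L)=\inf\{r>0: K_1\subset L_1\subset rK_1\},\qquad d_G(K,L)=\inf\{|r|: K_1\subset L_1\subset rK_1\},$$
where $K_1$, $L_1$ run over the non-degenerate affine images of $K$, $L$. Neither distance depends on the order of the two bodies, and they coincide when one of the bodies is symmetric. A recent survey is \cite{ls}.

Answering a question of Gr\"unbaum \cite{grunbaum}, Gordon, Litvak, Meyer and Pajor \cite{glmp} proved that $d_G(K,L)\leq n$. It is classical that a simplex is at distance exactly $n$ from every symmetric body \cite{grunbaum}. Jim\'enez and Nasz\'odi \cite{jn} conjectured that $d_G(K,L)=n$ is possible only if $K$ or $L$ is a simplex. They proved this for smooth or strictly convex $L$, extending the case of the ball due to Leichtweiss \cite{leichtweiss} and Palmon \cite{palmon}; see \cite{kobosstab} for a stability version. Kobos \cite{kobos} settled the case of an arbitrary symmetric $L$ in the plane. Necessary conditions for optimal positions are now available in all dimensions \cite{gk}, but as far as we know the case of an arbitrary symmetric $L$ has remained open for every $n\geq 3$. We settle it for $n=3$.

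\begin{theorem}\label{main}
Let $K,L\subset\R^3$ be convex bodies, with $L$ symmetric. Then $d(K,L)=3$ if and only if $K$ is a tetrahedron.
\end{theorem}

The first step of the proof works in every dimension, and it also extends the strictly convex case of \cite{jn}. Let
$$\ell(L)=\max\{\|x-y\|_{L-L}: [x,y]\subset\partial L\}$$
be the largest ratio of the length of a boundary segment to the length of the longest parallel chord of $L$.

\begin{theorem}\label{short}
Let $K,L\subset\R^n$ be convex bodies with $d_G(K,L)=n$. If $\ell(L)<\frac1{2n}$, or if $L$ is symmetric and $\ell(L)<\frac14$, then $K$ is a simplex.
\end{theorem}

The function $\ell$ is upper semicontinuous and vanishes on strictly convex bodies. Hence these conditions define open and dense sets of convex bodies and of symmetric convex bodies, respectively. In particular they hold for many polytopes.

In Section \ref{john} we show that extremal distance forces the existence of a position of maximal volume of a special form. Section \ref{proofs} contains the proofs of both theorems, and Section \ref{remarks} discusses what is left open.

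\section{John's position and separable maps}\label{john}

We say that $K\subset L$ is a \emph{position of maximal volume} if $|\det T|\leq1$ for every affine map $T$ with $T(K)\subset L$. We use the general John theorem in the following form.

\begin{theorem}[Gordon, Litvak, Meyer, Pajor \cite{glmp}]\label{decomposition}
If $K\subset L$ is a position of maximal volume in $\R^n$, then there are finitely many points $u_a\in K$ and non-zero affine functions $v_a$, non-negative on $L$, such that $v_a(u_a)=0$, $\sum_a v_a=1$, and the map $R(x)=\sum_a v_a(x)u_a$ satisfies $R'=-\frac1n\Id$.
\end{theorem}

The usual statement provides outer normals $\varphi_a$ of $L$ at $u_a$ with $\sum\varphi_a=0$ and $\sum\varphi_a(x)u_a=x$; take $v_a=(\varphi_a(u_a)-\varphi_a)/n$. We call the family $(u_a,v_a)$ a \emph{John decomposition}. It remains one if we split $v_a$ into summands non-negative on $L$, split $u_a$ as a convex combination of points of $K$, or merge terms that have equal points or proportional functions.

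An affine map $T:K\to L$ is \emph{separable} if
$$T(y)=\sum_{b=1}^m w_b(y)x_b,$$
where $x_b\in L$ and the $w_b$ are affine functions, non-negative on $K$, with $\sum_b w_b=1$. This is a standard notion in the theory of tensor products of convex sets \cite{np}. The separable maps form a convex set, which is compact by Carath\'eodory's theorem. The variational argument in the next proof is the one behind the mean value inequality of Clarke and Ledyaev \cite{cl}.

\begin{theorem}\label{separable}
If $d_G(K,L)=n$, then the maximum of $|\det T|$ over all affine maps $T:K\to L$ is attained at a separable map.
\end{theorem}

\begin{proof}
We first show that for each invertible $T:K\to L$ there is a separable $X$ with $\tr(XT^{-1})\geq n$. We may assume $T=\Id$. Let $r>0$ be minimal such that $L\subset z-rK$ for some $z$. Then $r\geq d_G(K,L)=n$. By the criterion for optimal containment \cite[Lemma 11]{jn}, there are points $x_b\in L$ and non-zero linear functionals $f_b$ with $\sum f_b=0$ and
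$$f_b(x_b)=\max_{z-rK}f_b=f_b(z)-r\min_K f_b.$$
The functions $w_b=f_b-\min_Kf_b$ add up to a positive constant, which we normalize to $1$. Then $X=\sum w_b(\cdot)x_b$ is separable and $\tr X=\sum f_b(x_b)=r\geq n$.

Let $T_0:K\to L$ maximize $|\det|$. If the theorem fails, there is $\varepsilon>0$ with $|\det Y|+\varepsilon<|\det T_0|$ for all separable $Y$. Maximize
$$|\det((1-\lambda)T_0+\lambda Y)|+\varepsilon\lambda$$
over $\lambda\in[0,1]$ and separable $Y$. The maximum is at least $|\det T_0|$, so at a maximizer $\lambda<1$ and $T=(1-\lambda)T_0+\lambda Y$ is invertible. Take $X$ as above. For $0\leq t\leq 1$ the map $(1-t)T+tX$ is a competitor, with parameter $\lambda+t(1-\lambda)$. The derivative of the maximized expression at $t=0$ is
$$|\det T|\,(\tr(XT^{-1})-n)+\varepsilon(1-\lambda)>0,$$
a contradiction.
\end{proof}

Among the separable maps given by Theorem \ref{separable}, choose one with the least number $m$ of terms and replace $K$ by its image. Then $K\subset L$ is a position of maximal volume and
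\begin{equation}\label{identity}
y=\sum_{b} w_b(y)x_b\qquad(y\in\R^n).
\end{equation}
We call this a \emph{reduced position}, and we put
$$P=\{y: w_b(y)\geq0\text{ for all }b\}.$$
We have $K\subset P\subset\conv\{x_b\}\subset L$, so $P\subset L$ is also a position of maximal volume. The \emph{support} of $y\in P$ is the set $\{b:w_b(y)>0\}$. By \eqref{identity}, $y$ lies in the relative interior of the convex hull of the corresponding points $x_b$.

\section{Proofs of Theorems \ref{main} and \ref{short}}\label{proofs}

Part (a) of the first lemma is a form of the equality conditions of Jim\'enez and Nasz\'odi \cite[Proposition 10]{jn}. Note that a John decomposition for $K\subset L$ is also one for $P\subset L$.

\begin{lemma}\label{basic}
In a reduced position, every John decomposition for $P\subset L$ has the following properties.
\begin{enumerate}
\item[(a)] $w_b(u_a)v_a(x_b)=0$ for all $a,b$.
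\item[(b)] $w_b(x_b)-w_b=n\,w_b\circ R=n\sum_a w_b(u_a)v_a$. Thus $x_b$ maximizes $w_b$ on $L$.
\item[(c)] For each ordered pair $(b,c)$ with $b\neq c$ we have $w_b(x_c)<w_b(x_b)$, and there is $a$ with $w_b(u_a)>0$ and $v_a(x_c)>0$.
\item[(d)] The $x_b$ are $m$ distinct vertices of their convex hull, and the equations $w_b=0$ define $m$ distinct facets of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{identity}, $0=v_a(u_a)=\sum_b w_b(u_a)v_a(x_b)$, which gives (a). The function $w_b\circ R=\sum_a w_b(u_a)v_a$ has linear part $-w_b'/n$ and vanishes at $x_b$, which gives (b). Replacing $x_b$ by $x\in L$ in \eqref{identity} produces a separable map with determinant
\begin{equation}\label{replace}
1+w_b(x)-w_b(x_b).
\end{equation}
For $x=x_c$ this map has $m-1$ terms, so its determinant is not $1$. Together with (b), this proves (c) and the first part of (d). Finally, at the point $R(x_b)$ the function $w_b$ vanishes and all other $w_c$ are positive.
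\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Take a reduced position and a John decomposition for $K\subset L$. Let $J$ be the union of those supports of the points $u_a$ that have at least two elements. By Lemma \ref{basic}(c), each index belongs to some support. Hence for $b\notin J$ the point $x_b$ is one of the $u_a$, and $w_c(x_b)=\delta_{bc}$ for all $c$. If $J=\emptyset$, then $K=\conv\{x_b\}$ is a simplex.

Let $c\in J$, and let $b\neq c$ lie in a common support with $c$. Then $[x_b,x_c]\subset\partial L$ by Lemma \ref{basic}(a). For the index $a$ given by Lemma \ref{basic}(c) we have $[x_b,u_a]\subset\partial L$ and $w_c(u_a)=0$. Therefore
$$w_c(x_c)\leq 2\ell(L)W,\qquad\text{where } W=\max_Lw_c-\min_Lw_c>0.$$
Since $R(L)\subset L$, Lemma \ref{basic}(b) gives $W\leq nw_c(x_c)$. Thus $\ell(L)\geq\frac1{2n}$.

If $L=-L$ and $\ell(L)<\frac14$, then $W=2w_c'(x_c)$, and the same estimate gives $w_c(0)<0$ for all $c\in J$. Put $\omega=\sum_{c\in J}w_c$, and let $T$ be the separable map obtained from \eqref{identity} by changing the sign of $x_c$ for all $c\in J$. With $\hat y=(y,1)$, the linear lift of $T$ to $\R^{n+1}$ is
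$$\hat y\mapsto-\hat y+2\sum_{b\notin J}w_b(y)\hat x_b+2\omega(y)\hat 0.$$
It fixes the vectors $\hat x_b$, $b\notin J$. Passing to the quotient by their span, we get $|\det T|=|1-2\omega(0)|>1$, which is impossible.
\end{proof}

As in the planar proof \cite{kobos}, we shall use small affine perturbations. In a reduced position, call an affine map $A$ \emph{admissible} if $(\Id+\varepsilon A)(P)\subset L$ for small $\varepsilon>0$. Call it a \emph{flex} if both $A$ and $-A$ are admissible. The admissible maps form a convex cone. By \eqref{identity},
\begin{equation}\label{gauge}
\text{if }\sum_b\alpha_bw_b=0,\text{ then }\sum_b\alpha_bw_b(\cdot)x_b\text{ is a flex.}
\end{equation}
When $L=-L$, all norms refer to the unit ball $L$. A \emph{slab} is then a pair $(g,\zeta)$, where $g$ is a linear functional of norm one and $\zeta=(y-y^*)/2$ for some $y,y^*\in P$ with $g(y)=1$, $g(y^*)=-1$.

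\begin{lemma}\label{flex}
In a reduced position the following hold.
\begin{enumerate}
\item[(a)] If $A$ is admissible, then $\tr A\leq0$. If moreover $\tr A=0$, as is the case for a flex, then $\tr A^2\geq0$.
\item[(b)] Let $h$ be an affine function and $\xi$ a vector. If $h(\cdot)\xi$ is a flex, then $h'(\xi)=0$. If $h(\cdot)\xi$ is admissible and $h'(\xi)=0$, then $h'(A'\xi)=0$ for every flex $A$.
\item[(c)] Let $L=-L\subset\R^3$ be a polytope. Let $N$ be the sum, over the vertices $y$ of $P$, of the codimension of the smallest face of $L$ containing $y$ (zero for interior points). Then $N\geq7$. If there is a slab, then $N\geq8$. If there are two slabs with $0<g_1(\zeta_2)g_2(\zeta_1)<1$, then $N\geq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand $\det(\Id+\varepsilon A)\leq1$ to second order. For (b), note that $h(\cdot)\xi$ has trace $h'(\xi)$, and apply (a) to $h(\cdot)\xi+tA$. This gives $2th'(A'\xi)+t^2\tr A^2\geq0$ for all real $t$.

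In (c), the flexes form a space of dimension at least $12-N$. A constant flex is annihilated by all $v_a'$, so it is zero. Hence the space $V$ of linear parts of flexes has the same dimension. The form $\tr(XY)$ on $3\times3$ matrices has signature $(6,3)$, and it is positive semidefinite on $V$. So if it is positive definite on a $k$-dimensional space orthogonal to $V$, then $k+\dim V\leq6$ and $N\geq6+k$. The identity is orthogonal to $V$, and so is $g(\cdot)\zeta$ for each slab $(g,\zeta)$. The Gram matrix of $\Id$, $g_1(\cdot)\zeta_1$, $g_2(\cdot)\zeta_2$ is
$$\begin{pmatrix}3&1&1\\1&1&H\\1&H&1\end{pmatrix},\qquad H=g_1(\zeta_2)g_2(\zeta_1).$$
Its leading minors are $3$, $2$ and $(1-H)(1+3H)$, and the three claims follow.
\end{proof}

By a \emph{prism} we mean any polytope in $\R^3$ combinatorially equivalent to the triangular prism. The next lemma needs no symmetry.

\begin{lemma}\label{prism}
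If $L$ is a prism and $d_G(K,L)=3$, then $K$ is a tetrahedron.
\end{lemma}

\begin{proof}
Label the triangular facets of $L$ as $p_1p_2p_3$ and $q_1q_2q_3$, so that the lines $p_iq_i$ either are parallel or meet at a point $o$ with $q_i\in(o,p_i)$. Take a reduced position. By \eqref{replace} and Lemma \ref{basic}(b), we can move the points $x_b$, one at a time, to vertices of $L$. Thus \eqref{identity} becomes
$$y=\sum_i s_i(y)p_i+\sum_i t_i(y)q_i,$$
where some of the functions may be zero. Let $r_i$ be the affine function that equals $1$ at $p_i$ and vanishes on the quadrilateral facet opposite to $[p_i,q_i]$. Then $r_i=s_i+r_i(q_i)t_i$. If $s_i=0$, then $q_i$ maximizes $r_i$ on $L$. In that case the lines are parallel and we can move $q_i$ to $p_i$. So we may assume that all $s_i$ are non-zero. By Lemma \ref{basic}(d), any three of the non-zero functions $s_i,t_i$ are linearly independent. The set $J=\{i:t_i\neq0\}$ is non-empty.

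Suppose that $J=\{1\}$, so that $P=\conv\{p_1,p_2,p_3,q_1\}$. By Lemma \ref{basic}(c), some $u\in K$ with $t_1(u)>0$ lies on a facet of $L$ that misses $p_1$. This facet must be $q_1q_2q_3$, so $q_1=u\in K$. The same applies to the images of $K$ under the affine symmetries of $P$, and hence $K=P$. It remains to exclude $J\supset\{1,2\}$.

Assume that the lines meet at $o$. Choose $(\mu_1,\mu_2)\neq0$ with $\mu_1t_1+\mu_2t_2\in\lin\{s_1,s_2,s_3\}$, and let $A=\sum_{i\leq2}\mu_it_i(\cdot)(q_i-o)$. For small $|\varepsilon|$ the map $\Id+\varepsilon A$ sends $P$ into $\conv\{o,p_1,p_2,p_3\}$. Let $\tau$ be the affine function with $\tau(q_i)=0$ and $\tau(o)=-1$. Then
$$\tau\circ(\Id+\varepsilon A)=\sum_i\tau(p_i)s_i+\varepsilon(\mu_1t_1+\mu_2t_2)$$
is non-negative on $P$ for small $|\varepsilon|$. So $A$ is a flex. By Lemma \ref{basic}(c), the numbers $G_{ij}=t_i(o)-t_i(q_j)$ satisfy $G_{12}>G_{11}>0$ and $G_{21}>G_{22}>0$. From $\tr A=0$ we get $\mu_1G_{11}+\mu_2G_{22}=0$. Hence
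$$\tr A^2=2\mu_1\mu_2(G_{12}G_{21}-G_{11}G_{22})<0,$$
contrary to Lemma \ref{flex}(a).

Assume now that all $q_i-p_i$ are positive multiples of $\xi$. Then $r_i=s_i+t_i$, and $\kappa_i=t_i'(\xi)=-s_i'(\xi)$ is positive for $i\in J$ and zero otherwise. The space $E=\lin\{s_i\}\cap\lin\{t_i\}$ has dimension $|J|-1$. The two triangular facets of $L$ are defined by combinations of the $s_i$, respectively of the $t_i$, with positive coefficients. So $h(\cdot)\xi$ is a flex for each $h\in E$, and $h'(\xi)=0$. It follows that
$$E=\Big\{\sum_{i\in J}\mu_it_i:\sum_{i\in J}\kappa_i\mu_i=0\Big\},$$
and that $h=\sum h(p_i)r_i$ for $h\in E$. The linear map $h\mapsto\sum h(p_i)t_i=h-\sum h(p_i)s_i$ sends $E$ to itself. It is injective: a non-zero element of its kernel would require $J=\{1,2\}$ and would be a multiple of $s_3$ lying in $\lin\{t_1,t_2\}$. Hence it is onto.

Take a non-zero element $\sum_{i\in J}\mu_it_i=\sum_i\nu_is_i$ of $E$. Since $\sum_J\kappa_i\mu_i=\sum_J\kappa_i\nu_i=0$, there is $h\in E$ with $h(p_i)=\mu_i+\nu_i$ for $i\in J$. By \eqref{gauge}, $A=\sum_J\mu_it_i(\cdot)q_i-\sum_i\nu_is_i(\cdot)p_i$ is a flex, and Lemma \ref{flex}(b) yields
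$$0=h'(A'\xi)=\sum_{i\in J}\kappa_i(\mu_i+\nu_i)^2.$$
Thus $\sum\nu_ir_i=0$ and all $\nu_i$ vanish, a contradiction.
\end{proof}

The last lemma is known from the theory of weakly neighborly maps (cf.\ \cite{ab}). We include a proof.

\begin{lemma}\label{neighborly}
A polytope in $\R^3$ with at least five facets, every two of which intersect, is a pyramid or a triangular bipyramid.
\end{lemma}

\begin{proof}
In the dual polytope $Q$, every segment between two vertices lies in the boundary. Five points in convex position with no four coplanar span a bipyramid, which has an interior diagonal. Hence among any five vertices of $Q$ some four are coplanar. They lie in a facet, because their diagonals lie in $\partial Q$.

Let $F$ be a facet with at least four vertices. If $Q$ is not a pyramid, take vertices $y,y^*\notin F$. Among any three vertices of $F$, two lie on a common facet with $y$ and $y^*$. At most two facets contain $y$ and $y^*$, so $F$ is a quadrilateral and these two facets contain opposite sides of $F$. If there were three vertices outside $F$, two of the three pairs would lie in the same two facets, which is impossible. Therefore $Q$ is a prism.
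\end{proof}

The plan is now to go through the possible combinatorial types of $P$. Most of them are excluded by Lemma \ref{flex}. For the others we construct a larger affine copy explicitly, or we use Theorem \ref{separable} with the two bodies interchanged.

\medskip
\emph{Proof of Theorem \ref{main}.} Only the ``only if'' part is new. Suppose that $L=-L$, $d(K,L)=3$ and $K$ is not a tetrahedron. By Lemma \ref{prism}, $K$ is not a prism either. Take a reduced position. In a John decomposition we can write $v_a=\lambda_a(1-g_a)$, with $\lambda_a>0$ and $g_a$ linear of norm one. For every affine function $h$, the linear part of $h\circ R$ gives
\begin{equation}\label{moment}
\sum_a\lambda_ah(u_a)g_a=\tfrac13h'.
\end{equation}
In particular $\sum\lambda_ag_a=0$ and the $g_a$ span the dual space. Hence
\begin{equation}\label{positive}
\text{if }g_a(x)\geq0\text{ for all }a,\text{ then }x=0.
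\end{equation}
By splitting and merging, a John decomposition can be moved to the vertices of $P$. We then write $\lambda_y,g_y$ for the term at the vertex $y$.

\medskip
\textbf{Case (1)}: $m=4$. Here $P$ is the tetrahedron with vertices $x_b$, and the $w_b$ are its barycentric coordinates. Some vertex is not in $K$. Applying an affine symmetry of $P$ to $K$, we can make it any prescribed vertex $x_b$. Take a John decomposition for this copy of $K$. In the formula
$$1-w_b=3\sum_a w_b(u_a)v_a,$$
each $v_a$ with a non-zero coefficient vanishes at $x_b$ and at another vertex. Since $v_a\leq2v_a(0)$ on $L$, it satisfies $\sum_cv_a(x_c)\leq4v_a(0)$. Thus $3\leq4(1-w_b(0))$ for every $b$. Summing over $b$ shows that equality holds everywhere. So $w_b(0)=\frac14$, and each of these $v_a$ is a multiple of some $w_c+w_d$ with $b,c,d$ distinct. All three such functions are needed to represent $1-w_b$. Consequently all six functions $w_c+w_d$ are non-negative on $L$. They define the parallelepiped $\conv\{\pm x_b\}$, which therefore equals $L$.

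A John decomposition for $K\subset L$ can now be arranged by the facets of $L$, with terms $(u_{bc},\rho_{bc}(1-w_b-w_c))$ and $u_{bc}\in K\cap[x_b,x_c]$. Lemma \ref{basic}(b) gives $\rho_{bc}w_b(u_{bc})=\rho_{bc}w_c(u_{bc})=\frac16$. So $K$ contains the midpoints of the edges of $P$, which span an octahedron of volume $\frac12\vol P$. The box $|t_1|+|t_2|\leq\frac23$, $|t_3|\leq\frac13$ occupies $\frac49$ of the standard octahedron. Hence $K$ contains an affine copy of $L$ of volume $\frac29\vol P$.

Identify $L$ with $[0,1]^3$. A non-negative affine function on it is a non-negative combination of the $t_j$ and $1-t_j$. So a separable map $L\to K$ has the form
$$t\mapsto\sum_{j=1}^3\rho_j\big(t_jp_j+(1-t_j)q_j\big),\qquad p_j,q_j\in K,\quad\rho_j\geq0,\quad\sum\rho_j=1.$$
Its image has volume at most $\frac1{27}|\det(p_j-q_j)_{j\leq3}|$. Expand this determinant using the barycentric coordinates of the six points. We get an average of numbers equal to $0$ or $\pm6\vol P$. Some term of positive weight avoids a vertex missing from $K$, and that term is zero. So the volume is less than $\frac29\vol P$. This contradicts Theorem \ref{separable} for maps $L\to K$.

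\medskip
\textbf{Case (2)}: $m\geq5$ and every two facets of $P$ intersect. Lemma \ref{neighborly} leaves three possibilities.

\textbf{Case (2a)}: $P$ is a pyramid over a $k$-gon, $k\geq5$. Number the lateral facets cyclically by $1,\dots,k$, and let $y_i$ be the base vertex on the facets $i$ and $i+1$. Lemma \ref{basic}(c) for the pair $(i-1,i)$ gives a plane $H_i$ that supports $L$ at $y_i$ and misses $x_i$. It contains all of $x_1,\dots,x_k$ other than $x_i,x_{i+1}$. If $k\geq6$, then $H_1$ and $H_2$ share three non-collinear points, although $x_1\in H_2\setminus H_1$. If $k=5$, all segments between $x_1,\dots,x_5$ lie in $\partial L$. So four of these points are coplanar, say $x_2,\dots,x_5$. This contradicts $x_3,x_4,x_5\in H_1$, $x_2,x_3,x_4\in H_5$ and $x_5\notin H_5$.

\textbf{Case (2b)}: $P$ is a pyramid over a quadrilateral. Let $w_0=0$ be the base, so that the apex is $x_0$. The lateral facets, in cyclic order, satisfy $w_1/a_1+w_3/a_3=w_2/a_2+w_4/a_4$ for some $a_b>0$. With indices modulo $4$, the base vertices are $x_0+Y_b/\mu_b$, where
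$$Y_b=a_b(x_b-x_0)+a_{b+1}(x_{b+1}-x_0),\qquad\mu_b=a_b+a_{b+1}.$$
Let $S$ be the largest volume of a tetrahedron in $L$. Since $Y_1+Y_3=Y_2+Y_4$,
$$\vol P=\frac{|\det(Y_1,Y_2,Y_3)|}{6}\cdot\frac{\mu_2+\mu_4}{\mu_1\mu_2\mu_3\mu_4}\leq S\,\frac{(\sum_{b<c<d}a_ba_ca_d)(\sum_ba_b)}{\mu_1\mu_2\mu_3\mu_4}\leq S.$$
The last step holds because the denominator exceeds the numerator by $(a_1a_3-a_2a_4)^2$. If $\vol P=S$, then all four tetrahedra $x_0x_bx_cx_d$ have volume $S$.

Label the base cyclically as $y_1y_2y_3y_4$, with $y_1y_2y_3$ of largest area among the four triangles. Then $y_4=py_1+qy_3-ry_2$ with $r=p+q-1$, and we may assume $0<r\leq p\leq q\leq1$. Put $t=r/q\leq2r/(1+r)$. Let $e_0e_1e_2e_3\subset L$ be any tetrahedron of volume $S$, labelled so that the largest barycentric coordinate $\gamma\geq\frac14$ of the origin belongs to $e_3$. Consider the affine map
$$x_0\mapsto e_0,\quad y_1\mapsto e_1,\quad y_2\mapsto e_2,\quad y_3\mapsto(1-t)e_3-te_1.$$
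It sends $y_4$ to $(p-r)e_1+(q-r)e_3-re_2\in L$. So the image of $P$ lies in $L$, and its volume is
$$(1+r)(1-t+2t\gamma)S\geq(1+r)(1-t/2)S\geq S.$$
Hence $\vol P=S$ and $\gamma=\frac14$. Thus every tetrahedron of volume $S$ in $L$ has its centroid at the origin. Applied to $x_0x_1x_2x_3$ and $x_0x_1x_2x_4$, this gives $x_3=x_4$, a contradiction.

\textbf{Case (2c)}: $P$ is a bipyramid with apexes $p,q$ and equator $y_1y_2y_3$. Let $h$ be a non-zero affine function vanishing on the equator. The support of $y_i$ consists of the two facets $b,c$ through the opposite equatorial edge. Up to sign, $h=\rho w_b-\rho^*w_c$ with $\rho,\rho^*>0$, so $h(x_b)\neq h(x_c)$ by Lemma \ref{basic}(c). Thus $y_i$ is interior to a segment of $L$ transversal to the equator. Each apex is interior to a triangle in $L$. An affine map $A$ is a flex if its values at the five vertices are parallel to these segments and triangles.

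If $\xi\neq0$ is parallel to both triangles, then $h(\cdot)\xi$ is a flex. By Lemma \ref{flex}(b), $\xi$ is parallel to the equator and $h'\circ A$ is constant in the direction $\xi$ for every flex $A$. If the triangles are not parallel, the three values $h'(Ay_i)$ can be prescribed arbitrarily, since the condition at $q$ can be met by the choice of $Ap$. This is a contradiction. If they are parallel, we conclude that the three values are always equal. But the condition at $q$ is a single linear equation, so these triples fill at least a plane, again a contradiction.

\medskip
\textbf{Case (3)}: $P$ has two disjoint facets, $w_+=0$ and $w_-=0$. Let $B$ be the set of the remaining indices, so $|B|\geq3$. We no longer need the equality $d(K,L)=3$. Hence we may replace $L$ by the polytope $\conv\{\pm x_b\}$, and the position stays reduced.

Each $g_a$ equals $1$ at $x_+$ or at $x_-$, so $x_++x_-=0$ by \eqref{positive}. The same holds for any two disjoint facets. In particular, a facet of $P$ is disjoint from at most one other facet. Put $z=x_+$, so that $g_a(z)=\pm1$. By Lemma \ref{basic}(b),(c), $z$ is the only maximizer of $w_+-w_-$ on $L$, so it is a vertex. Lemma \ref{basic}(c) for the pairs $(b,\pm)$ shows that
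$$[y,z]\cup[y,-z]\subset\partial L\qquad\text{for all }y\in Z:=\{\pm x_b:b\in B\}.$$
Using functionals that support $L$ along $[y_1,\pm z]$, we obtain
\begin{equation}\label{triangle}
c_1y_1+c_2y_2+c_3y_3=tz,\quad y_i\in Z,\quad c_i\geq0\quad\Longrightarrow\quad c_1+|t|\leq c_2+c_3.
\end{equation}
Project along $z$. By \eqref{triangle}, the points of $Z$ project to non-zero vectors with distinct directions. Call the facets of $L$ through $z$ \emph{upper}, and those through $-z$ \emph{lower}. The cones of the upper facets at $z$ project to sectors of angle less than $\pi$, which tile the plane. An upper facet contains exactly those points of $Z$ that project into its sector. The same is true for lower facets.

The support of a point $y\in P\cap\partial L$ cannot contain both $+$ and $-$. It is not a singleton, since $P$ is not a pyramid. So its intersection $\sigma(y)$ with $B$ is non-empty. We claim that
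\begin{equation}\label{halfplane}
\text{the projections of the }x_b,\ b\in B,\text{ lie in no open half-plane bounded by a line through }0.
\end{equation}
Otherwise they lie in the sector spanned by two of them, say $x_1,x_2$. Each $g_a$ equals $1$ at some $x_b$, $b\in B$. If $b\in\{1,2\}$, then $g_a(x_1+x_2)\geq0$. If not, then $x_b=c_1x_1+c_2x_2+tz$ with, say, $c_1\geq c_2>0$, and \eqref{triangle} gives
$$c_2g_a(x_1+x_2)\geq1-|t|-(c_1-c_2)\geq0.$$
So $x_1+x_2=0$ by \eqref{positive}, which is absurd.

A vertex of $P$ on $\partial L$ is an \emph{upper contact} if $w_-$ vanishes there, and a \emph{lower contact} otherwise. Every facet of $L$ through an upper contact $y$ is upper and contains the $x_b$ with $b\in\sigma(y)$. By Lemma \ref{basic}(c), the sets $\sigma(y)$ of the upper contacts cover $B$. The same holds for lower contacts. A contact contributes $1$ to the number $N$ of Lemma \ref{flex}(c) if $|\sigma(y)|\geq2$, and at most $2$ otherwise.

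\textbf{Case (3a)}: $|B|\geq5$. Write $N=N_++N_-$ for the contributions of the upper and lower contacts. Two vertices of $P$ share at most two facets, and two facets share at most two vertices. So the sets $\sigma$ of two upper contacts together omit at most one index of $B$, and each index is omitted by at most two upper contacts. In particular, at most one of these sets is a singleton. The same holds for lower contacts. We show that $N\leq6$, contrary to Lemma \ref{flex}(c).

Suppose that no upper or lower facet contains $|B|-1$ of the points $x_b$, $b\in B$. Then two upper contacts never lie on a common facet of $L$, so their sets $\sigma$ share at most one index. Given four upper contacts, choose a facet through each. Every $x_b$, $b\in B$, would lie over a common ray of two of the four sectors, forcing $|B|\leq4$. Given three upper contacts, one of them with a singleton, the other two would share at least $|B|-3\geq2$ indices. Thus $N_+\leq3$, and likewise $N_-\leq3$.

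Otherwise we may assume that $B=\{0,\dots,k\}$, $k\geq4$, and that an upper facet $F$ contains $x_1,\dots,x_k$, in this angular order. By \eqref{halfplane}, $x_0\in-F$. Any other facet contains at most two of $x_1,\dots,x_k$, and at most one if it is upper. So at most one upper contact has $0\in\sigma$, and at most two have $0\notin\sigma$. This gives $N_+\leq4$.

The facet $-F$ contains none of $x_1,\dots,x_k$, and at most one other lower facet contains $x_0$. So exactly one lower contact $y$ has $0\in\sigma(y)$. After reversing the order if necessary, $\sigma(y)\subset\{0,1,2\}$. For every other lower contact, $\sigma$ consists of at most two consecutive indices from $1,\dots,k$. Two such sets would have to be $\{1,2\}$ and $\{3,4\}$, but $\{1,2\}\cup\sigma(y)$ omits both $3$ and $4$. Since $B$ is covered, there are exactly two lower contacts, with sets $\{0,1,2\}$ and $\{3,4\}$. Hence $N_-=2$.

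\textbf{Case (3b)}: $|B|=4$. Each of the four lateral facets of $P$ meets both bases $w_\pm=0$. Every vertex lies on a base, since otherwise we could draw $K_{3,3}$ on $\partial P$. So the lateral facets form a band, and each base has three or four sides. The band consists of four quadrilaterals, or of three quadrilaterals and a triangle, or of two quadrilaterals and two triangles pointing in opposite directions. In the last case the triangles are adjacent, as otherwise the quadrilaterals would share two vertices but no edge.

\emph{At most one triangle.} Combinatorially, $P$ is a cube, possibly with one edge contracted. It has two pairs of disjoint facets, so we can rename the six points as $\pm x_1,\pm x_2,x_3,x_4$, with $x_1=\pm z$. The points $x_3,x_4$ are outside $\Pi=\lin\{x_1,x_2\}$. For $\epsilon\in\{\pm1\}^2$ and $j\in\{3,4\}$, there is a vertex $y_{\epsilon,j}$ inside the triangle $\conv\{\epsilon_1x_1,\epsilon_2x_2,x_j\}$. The exception is that in the contracted case the two vertices with $\epsilon=(1,1)$ are replaced by one vertex $u\in(x_1,x_2)$. Let $g_{\epsilon,j}$ be the linear functional equal to $1$ on this triangle.

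For the cube, $x_4=-x_3$ and $L$ is an octahedron, so $N=8$. In the contracted case $N\leq8$. Since $N\geq7$, one of the vertices $y_{(-1,-1),j}$ is on $\partial L$. Together with $u$ it gives a slab, so again $N=8$. In both cases all vertices of $P$ are on $\partial L$, and $[x_1,x_2]$ lies in an edge of $L$.

Thus $g_{\epsilon,j}$ has norm one for $\epsilon\neq(1,1)$. If $x_3,x_4$ were on the same side of $\Pi$, we would have $g_{\epsilon,3}=g_{\epsilon,4}$ for these three $\epsilon$, and hence $x_3=x_4$. So $x_3$ and $-x_4$ are on the same side, and for the same reason $g_{\epsilon,3}=-g_{-\epsilon,4}$ for $\epsilon=\pm(1,-1)$. We obtain four slabs $(g_i,\zeta_i)$ from pairs of vertices. In the basis dual to $x_1,x_2,x_3$ their functionals are
$$g_1=(1,-1,1),\quad g_2=(-1,1,1),\quad g_3=(1,1,-1),\quad g_4=g_{(-1,-1),4}=(-1,-1,\tau).$$
Here $\tau<1$, since otherwise $(x_1,x_2)$ would be interior to a facet. So
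$$\rho(g_1+g_2)+g_3+g_4=0,\qquad\rho=\tfrac{1-\tau}2\in(0,1].$$
One of the two vertices defining $\zeta_i$ is interior to a facet $g_i=\pm1$, so $|g_j(\zeta_i)|<1$ for $j\neq i$. By the displayed relation, rows $3$ and $4$ of the matrix $(g_j(\zeta_i))_{i,j}$ each have at least two negative entries. Rows $1$ and $2$ each have one in column $3$ or $4$. These six entries belong to five unordered pairs $\{i,j\}$, so $0<g_j(\zeta_i)g_i(\zeta_j)<1$ for some pair. Then $N\geq9$, a contradiction.

\emph{Two triangles.} The vertices of $P$ and their supports can be labelled as follows:
$$\begin{array}{lll}
u:\{+,4\},&p:\{+,1,2\},&r:\{+,2,3\},\\
u^*:\{-,1\},&p^*:\{-,3,4\},&r^*:\{-,2,3\}.
\end{array}$$
The supports show that $u,u^*,p,p^*$ are affinely independent, and so are $u,u^*,r,r^*$. By Lemma \ref{basic}(c), all six vertices occur in the John decomposition, and $g_p(x_3)<1$, $g_{p^*}(x_2)<1$. So the projections of $x_1,\dots,x_4$ have angles $\theta_1<\dots<\theta_4$, with consecutive differences less than $\pi$. By \eqref{halfplane}, $\theta_4-\theta_1\geq\pi$. Moreover $\theta_3-\theta_1\leq\pi$. Otherwise $-x_1$ would lie on the facets through both $r$ and $r^*$, hence in the open segment $(x_2,x_3)$, although $g_p(-x_1)=-1$ and $g_p(x_2)=1$. Similarly $\theta_4-\theta_2\leq\pi$.

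Suppose that $\theta_4-\theta_1>\pi$. Then $-x_4$ lies on the facet through $p$, and $-x_1$ on the facet through $p^*$. So $g_p+g_{p^*}$ vanishes at $z,x_1,x_4$, and $g:=g_p=-g_{p^*}$. The vectors $\xi=x_2-z$ and $\xi^*=x_3+z$ span $\ker g$. Let $h,h^*$ be non-zero affine functions vanishing at $u,u^*,r^*$ and at $u,u^*,r$, respectively. Both $h(\cdot)\xi$ and $h^*(\cdot)\xi^*$ are flexes. By Lemma \ref{flex}(b), $h'(\xi^*)(h^*)'(\xi)=0$, and by symmetry we may assume $h'(\xi^*)=0$. Since also $h'(\xi)=0$, the functional $h'$ is a multiple of $g$. Hence $g(A'\xi)=0$ for every flex $A$.

Choose $A$ with $Ap=Ap^*=0$ and with $Au$, $Au^*$ arbitrary multiples of $z-x_4$, $z+x_1$. By adding multiples of $h(\cdot)\xi^*$ and $h^*(\cdot)\xi$ we can achieve $g_r(Ar)=g_{r^*}(Ar^*)=0$, which makes $A$ a flex. In this way $g\circ A$ can be any affine function vanishing at $p$ and $p^*$. So $\xi$ is parallel to $p-p^*$. This is false, since $g(p-p^*)=2$.

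Suppose that $\theta_4-\theta_1=\pi$, so that $x_4=-x_1$. Let $\eta$ be the functional of norm one that vanishes on $\Pi=\lin\{z,x_1\}$ and is positive at $x_2,x_3$. Put $\varphi=(g_u-g_{u^*})/2$ and $\psi=(g_p-g_{p^*})/2$. In $\Pi$, the inequalities $|\varphi|,|\psi|\leq1$ define the parallelogram $\conv\{\pm z,\pm x_1\}$. Choose $e$ with $\eta(e)=1$ and $\varphi(e)=\psi(e)=0$. Then $x-\eta(x)e\in L$ for all $x\in L$, and so $g_y(e)\geq0$ for $y\in\{p,p^*,r,r^*\}$. Also $g_u(e)=g_{u^*}(e)\geq-1$, because $(g_u+g_{u^*})/2$ is a multiple of $\eta$ of norm at most one. Evaluating \eqref{moment} with $h=1-\eta$ at $e$, we get
$$\lambda_u+\lambda_{u^*}\geq\tfrac13.$$
Now let $h=w_++w_4-w_--w_1$ and $\zeta=(z-x_1)/2$. The map $\Id-2h(\cdot)\zeta$ arises from \eqref{identity} by permuting the points $\pm z,\pm x_1$. So it is separable, and $h'(\zeta)\leq1$. We have $h(y)g_y(\zeta)=1$ for $y=u,u^*$. This product is zero for $y=p,p^*$ and positive for $y=r,r^*$. Thus \eqref{moment} gives $\lambda_u+\lambda_{u^*}<\frac13$, a contradiction.

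\textbf{Case (3c)}: $|B|=3$. Now $P$ is a prism. Let $B=\{1,2,3\}$, $x_4=z$, $x_5=-z$. Denote by $y_{ij}$ the vertex with support $\{i,j\}$, $i\leq3<j$. There is a relation $\sum\alpha_bw_b=0$, unique up to scaling, with $\alpha_1,\alpha_2,\alpha_3>0>\alpha_4,\alpha_5$. Let $A$ be the corresponding flex \eqref{gauge}. By \eqref{identity}, the matrix $(w_b(x_c))$ is a projection onto $\alpha^\perp$, and for some $\beta\in\R^5$
\begin{equation}\label{matrix}
w_b(x_c)=\delta_{bc}-\beta_b\alpha_c,\quad\sum\alpha_b\beta_b=1,\quad\sum\beta_bx_b=0,\quad\sum\beta_b=0.
\end{equation}
With $\bar\alpha=-(\alpha_4+\alpha_5)/2>0$, this gives $w_i'(x_c)=\delta_{ic}-\beta_i(\alpha_c+\bar\alpha)$ for $i\leq3$. Taking $x=-x_i$ in \eqref{replace}, we see that $w_i'(x_i)\leq1$. So $\beta_1,\beta_2,\beta_3\geq0$. By \eqref{triangle}, $|\beta_4-\beta_5|<\beta_1+\beta_2+\beta_3$, whence $\beta_4,\beta_5<0$.

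\emph{Suppose that $\beta_1,\beta_2,\beta_3>0$.} Since $K$ is not a prism, we may assume $y_{14}\notin K$. Take a John decomposition for $K\subset L$. By Lemma \ref{basic}(c), it has terms with $w_1(u_a)>0$ and $g_a(z)=1$. As $u_a\neq y_{14}$, each such $g_a$ defines a facet of $L$ containing the triangle $zx_1x_2$ or the triangle $zx_1x_3$. After the decomposition is moved to the vertices, $g_{y_{14}}$ is a convex combination of these $g_a$. By \eqref{matrix}, $-x_3$ projects strictly between $x_1$ and $x_2$. So if a facet $F$ contains $zx_1x_2$, then $y_{35}$ is in the relative interior of $-F$. The same holds with $2$ and $3$ interchanged.

If both triangles occur, put $i=1$ and $h=\alpha_1w_1+\alpha_5w_5$. The function $h$ vanishes at all vertices except $y_{14},y_{25},y_{35}$. So $h(\cdot)(x_1-z)$ is a flex, and $h(x_1)=h(z)$. By \eqref{matrix}, $h$ is positive at $z$ and negative at $x_2,x_3,x_5$.

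If only one triangle occurs, say $zx_1x_2$, put $i=2$ and $h=-\alpha_3w_3-\alpha_4w_4$. This function is positive at $y_{14},y_{24}$, negative at $y_{35}$, and zero at the other vertices. So both $h(\cdot)(x_1-z)$ and $h(\cdot)(x_2-z)$ are admissible, and $h(x_1)\leq h(z)$. The functionals at $y_{14},y_{24},y_{35}$ all vanish on $x_2-z$, so $h(x_2)=h(z)$ by \eqref{moment}. By \eqref{matrix}, $h$ is positive at $z$ and negative at $x_3,x_5$.

In both situations Lemma \ref{flex}(b) applies to $h$ and $\xi=x_i-z$. However, the weights $\alpha_b\beta_b$ are positive with sum $1$, and \eqref{matrix} gives
$$h'(A'\xi)=(\alpha_i-\alpha_4)\Big(h(z)-\sum_b\alpha_b\beta_bh(x_b)\Big)>0,$$
a contradiction.

\emph{Suppose that $\beta_3=0$.} By \eqref{triangle}, $x_2=-x_1$ and $\beta_1=\beta_2=-\beta_4=-\beta_5$. Put $a_b=1/|\alpha_b|$, and assume without loss of generality that $a_1\leq a_2$ and $a_5\leq a_4$. The inequality $w_1'(-x_3)\leq w_1'(x_1)$ reads $\alpha_3\leq\alpha_2$. The equality $0=\tr A=\sum\alpha_b(1-\alpha_b\beta_b)$ reads $\alpha_3=2\beta_1(\alpha_4\alpha_5-\alpha_1\alpha_2)$. Therefore
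$$a_1\leq a_2\leq a_3,\qquad a_1a_2>a_4a_5.$$
We shall find a larger copy of $P$ in the octahedron $\conv\{\pm e_1,\pm e_2,\pm e_3\}\subset L$, where $(e_1,e_2,e_3)=(x_1,x_3,z)$. We have $y_{ij}=(a_ix_i+a_jx_j)/(a_i+a_j)$. So any vectors $Y_1,Y_2,Y_3,D$ define an affine map by
$$y_{i5}\mapsto\frac{Y_i}{a_i+a_5},\qquad y_{i4}\mapsto\frac{Y_i+D}{a_i+a_4}.$$
The volume of the image of $P$ is proportional to
$$\Delta=\left|\det\begin{pmatrix}Y_1&Y_2&Y_3&D\\a_1+a_5&a_2+a_5&a_3+a_5&a_4-a_5\end{pmatrix}\right|.$$
For the identity, $Y_i=a_ix_i-a_5z$ and $D=(a_4+a_5)z$, which gives
$$\Delta_0=2a_3\big(a_1a_2(a_4+a_5)+a_4a_5(a_1+a_2)\big).$$
Let $s=\min(a_1,a_4)$ and take
$$Y_i=a_ie_i+a_5e_1,\qquad D=-(a_4+a_5)e_1-s(e_2+e_3).$$
The images of all six vertices have $\ell_1$-norm one, and $\Delta=2a_2a_3(a_1+a_5)(a_4+s)$. Hence
$$\frac{\Delta-\Delta_0}{2a_3}=\begin{cases}a_1(a_1a_2-a_4a_5)&\text{if }s=a_1,\\ a_1a_2(a_4-a_5)+a_4a_5(a_2-a_1)&\text{if }s=a_4.\end{cases}$$
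This is positive unless $a_1=a_2$ and $a_4=a_5$. In that case put $\mu=a_1+a_4$ and $\rho=2a_1a_4/\mu$, and take
$$Y_1=-\mu e_1,\quad Y_2=\rho e_2-(\mu-\rho)e_3,\quad Y_3=\rho e_2+(a_3+a_4-\rho)e_3,\quad D=\rho(e_1-e_2).$$
Again all six images have $\ell_1$-norm one. Since $\rho^2\leq a_1a_4<\mu a_4$,
$$\Delta=4a_1a_4\big(\mu(a_3+a_4)-\rho^2\big)>4a_1a_4\mu a_3=\Delta_0.$$
This contradicts the maximality of the volume, and all cases are exhausted.\qed

\section{Concluding remarks}\label{remarks}

We have not proved the full conjecture of Jim\'enez and Nasz\'odi. For $n\geq4$ it remains open even when one body is symmetric. For $n=3$ it remains open for pairs of non-symmetric bodies, although Lemma \ref{prism} confirms it when one of them is a prism.

Theorem \ref{separable} and Lemma \ref{basic} hold without any restriction on the bodies or the dimension. For a counterexample they would give reduced positions both of $K$ in $L$ and of $L$ in $K$, each with a polytope between the two bodies. Our proof used both directions, in Case (1) and through Lemma \ref{prism} in Case (3c). What depends on the dimension is the classification of the intermediate polytopes, and a higher-dimensional proof along these lines would need a substitute for it.

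By compactness, Theorem \ref{main} implies that if $L\subset\R^3$ is symmetric and $d(K,L)$ is close to $3$, then $K$ is close to a tetrahedron, uniformly in $L$. Our argument gives no rate, and it would be interesting to find one.

\end{document}
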